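\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[center]{titlesec}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\titleformat{\section}[hang]{\normalfont\scshape\centering}{\thesection.}{1em}{}
\titleformat{\subsection}[hang]{\normalfont}{\thesubsection.}{1em}{}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Leray}{\mathbb{P}}
\newcommand{\Bes}{\dot B^{-1}_{\infty,\infty}}
\newcommand{\norm}[2]{\left\|#1\right\|_{#2}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title{\textsf{An explicit example of magnetic reconnection for large solutions to the Magnetohydrodynamic equations in $\R^3$}}
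\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
\textsc{Abstract.} Lucà and Peña proved that the magnetohydrodynamic system in $\R^3$, with viscosity equal to resistivity, has global strong solutions of arbitrary size in $\Bes$ whose magnetic lines change topology. We prove this by writing down such a solution. Its velocity and its magnetic field coincide and solve the heat equation. They are a polynomial times a Gaussian, with no zeros initially and with two hyperbolic zeros at the prescribed time. No estimates are needed. We also derive the global existence theorem of the same authors, under a weaker smallness condition, from a single energy inequality. This inequality then extends the reconnection theorem to arbitrary positive viscosity and resistivity.

\section{Introduction}

We consider the incompressible Magnetohydrodynamic system on $[0,\infty)\times\R^3$,
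\begin{equation}\label{MHD}\tag{MHD}
\left\{\begin{aligned}
&\partial_tu+(u\cdot\nabla)u+\nabla p=\nu\Delta u+(b\cdot\nabla)b,\\
&\partial_tb+(u\cdot\nabla)b=\eta\Delta b+(b\cdot\nabla)u,\\
&\dv u=\dv b=0,\qquad (u,b)|_{t=0}=(u_0,b_0).
\end{aligned}\right.
\end{equation}
Here $u$ is the velocity of a conducting fluid, $b$ is the magnetic field and $p$ is the pressure. The constants $\nu,\eta>0$ are the viscosity and the resistivity. Lucà and Peña \cite{LP25} proved two theorems on large solutions of \eqref{MHD} with $\nu=\eta$: one on global existence and, as their main application of it, one on magnetic reconnection. We give short proofs of both, and the two proofs are independent of each other.

\subsection{Global existence of solutions}

Strong solutions exist for short times \cite{DL72,ST83}. They are global if the data are small in a suitable critical space, that is, one whose norm is invariant under $f\mapsto\lambda f(\lambda\,\cdot)$; see \cite{MYZ07}. Since $\Bes$ is the largest translation invariant critical space, data are called \textit{large} when they are large in $\Bes$.

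A classical family of large solutions comes from the aligned states of Alfvén \cite{Al42}, for which one of the Elsässer variables $u\pm b$ vanishes \cite{El50}. When $u=b$, the two quadratic terms in each equation cancel. Hence
\begin{equation}\label{aligned}
\nu=\eta,\quad \partial_tv=\eta\Delta v,\quad \dv v=0
\qquad\Longrightarrow\qquad (u,b,p)=(v,v,0)\ \text{ solves \eqref{MHD}}.
\end{equation}
Global existence for data close to this family was obtained by He, Huang and Wang \cite{HHW14} and, under different hypotheses, in \cite[Theorem 1]{LP25}. The following statement contains the latter result.

\begin{thm}[\textbf{Global strong solutions}]\label{thm:global}
Let $\nu=\eta>0$, let $r\geq3$ be an integer and let $K>0$. There are $c,C>0$, depending only on $\eta,r,K$, with the following property. Suppose that $N\geq1$ and that $u_0,b_0\in H^r(\R^3)$ are divergence free and satisfy
\[
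\norm{u_0-b_0}{H^r}\leq\rho\leq cN^{-1/2},\qquad
\norm{e^{\eta t\Delta}u_0}{L^2_tW^{k,\infty}}+\norm{e^{\eta t\Delta}b_0}{L^2_tW^{k,\infty}}\leq K(1+N^k)\quad(0\leq k\leq r).
\]
Then \eqref{MHD} has a unique global strong solution, and
\[
\norm{u(t)-e^{\eta t\Delta}u_0}{H^k}+\norm{b(t)-e^{\eta t\Delta}b_0}{H^k}\leq C\rho N^k\qquad(0\leq k\leq r,\ t\geq0).
\]
\end{thm}

\begin{remark}
The hypothesis in \cite{LP25} is $\rho\leq cN^{-r-1}$, and the proof there combines an induction on $k$ with a splitting into low and high frequencies. We keep their comparison with the heat flow and their cancellation, but we rescale to $N=1$, after which one $H^r$ estimate is enough.
\end{remark}

\subsection{Magnetic reconnection}

A \textit{magnetic line} at time $t$ is the image of a maximal solution of $\dot\gamma=b(t,\gamma)$. In particular, each zero of $b(t,\cdot)$ is a line with a single point. A zero is \textit{hyperbolic} if all the eigenvalues of the Jacobian matrix there have nonzero real part.

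\begin{defi}
A solution shows \textit{magnetic reconnection} between the times $0$ and $T$ if no homeomorphism of $\R^3$ maps the magnetic lines of $b(0,\cdot)$ into those of $b(T,\cdot)$.
\end{defi}

When $\eta=0$, the lines of a smooth solution are carried by the fluid and cannot reconnect. Rigorous examples of reconnection begin with the work of Enciso, Lucà and Peralta-Salas \cite{ELP17} on vortex lines for the periodic Navier--Stokes equations. Caro, Ciampa and Lucà \cite{CCL25} treated the periodic MHD system; see also \cite{CL25}. In $\R^3$, Ciampa and Lucà \cite{CL24} obtained vortex reconnection for small data by counting zeros. The same invariant is used in \cite{LP25} for large solutions of \eqref{MHD}, and that result is the basis of the compressible examples of \cite{CDP26}. Our main purpose is to prove \cite[Theorem 2]{LP25} directly, in the following more precise form.

\begin{thm}[\textbf{Magnetic reconnection}]\label{thm:rec}
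Let $\nu=\eta>0$ and $M,T>0$. There are divergence free Schwartz fields $u_0,b_0$ on $\R^3$, with $\norm{u_0}{\Bes}=\norm{b_0}{\Bes}=M$, for which \eqref{MHD} has a unique global strong solution. This solution is smooth, has finite energy and shows magnetic reconnection between the times $0$ and $T$. The field $b(t,\cdot)$ has no zeros for $0\leq t<T/2$, and has exactly two zeros, both hyperbolic, for $t>T/2$.
\end{thm}

In \cite{LP25}, $u_0$ is a localized Beltrami field of high frequency, and $b_0-u_0$ is a small field that produces a zero at time $T$. Because $u_0\neq b_0$, the argument needs Theorem \ref{thm:global}, decay estimates for the localized field and bounds on three Duhamel integrals. We keep the comparison of zeros but take $u_0=b_0$. Then:
\begin{itemize}
\item by \eqref{aligned}, it suffices to find one divergence free solution of the heat equation that acquires a zero;
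\item any multiple of that solution is again a solution with the same lines, so the size $M$ is a normalization;
\item if the field rotates around an axis, its zeros lie on that axis, where finding them amounts to solving a quadratic equation.
\end{itemize}
The whole proof is in Sections \ref{sec:data} and \ref{sec:proof}. The birth of a pair of null points is a well known bifurcation in plasma physics \cite{PLT96,MPH15}, and \eqref{aligned} is classical. What we add is an explicit field of finite energy that combines the two. The reconnection persists when $u_0\neq b_0$; see Remark \ref{rem:robust}.

\medskip

The case $\nu\neq\eta$ is left open in \cite{LP25}. For reconnection, it follows by combining our example with a vortex that varies slowly in one direction, a type of large data due to Chemin and Gallagher \cite{CG10}.

\begin{thm}[\textbf{Arbitrary viscosity and resistivity}]\label{thm:nu}
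Let $\nu,\eta,M,T>0$. There are divergence free Schwartz fields $u_0,b_0$, with $\norm{u_0}{\Bes}=\norm{b_0}{\Bes}\simeq M$ up to absolute constants, for which \eqref{MHD} has a unique global strong solution such that $b_0$ has no zeros and $b(T,\cdot)$ has at least two hyperbolic zeros. In particular, it shows magnetic reconnection between the times $0$ and $T$.
\end{thm}

\section{Notations and preliminaries}

\noindent\textbf{Notations.} We write $A\lesssim B$ for $A\leq CB$, and $A\simeq B$ if also $B\lesssim A$. For $x\in\R^3$ we set
\[
x':=(x_1,x_2,0),\qquad x^\perp:=(-x_2,x_1,0),\qquad \Delta':=\partial_1^2+\partial_2^2,
\]
and we call $\{x'=0\}$ the \textit{axis}. Norms in time are taken over $(0,\infty)$. The Leray projection is $\Leray$, and the divergence of a matrix field is $(\dv F)_i=\sum_j\partial_jF_{ij}$.

\subsection{Functional spaces and inequalities}

On $\Bes$ we use the norm
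\[
\norm{f}{\Bes}:=\sup_{t>0}\sqrt t\,\norm{e^{t\Delta}f}{L^\infty},
\]
which is equivalent to the Littlewood--Paley norm \cite[Theorem 2.34]{BCD11}. It is finite and positive on every nonzero Schwartz field. For integer $r\geq1$ we have
\begin{align}
\norm{fg}{H^r}&\lesssim\norm{f}{W^{r,\infty}}\norm{g}{H^r},\label{leibniz}\\
\norm{fg}{H^r}&\lesssim\norm{f}{L^\infty}\norm{g}{H^r}+\norm{g}{L^\infty}\norm{f}{H^r},\label{moser}\\
\norm{f}{L^\infty}&\lesssim\norm{\nabla f}{H^1}\qquad(f\in H^2).\label{sup}
\end{align}
The first inequality is the Leibniz rule and the second is \cite[Corollary 2.86]{BCD11}. The third is the Cauchy--Schwarz inequality in Fourier variables, since $(|\xi|^2+|\xi|^4)^{-1}\in L^1(\R^3)$.

\subsection{Strong solutions}

The only result on \eqref{MHD} that we quote is the standard local theory.

\begin{prop}[\cite{DL72,ST83}]\label{prop:local}
Let $\nu,\eta>0$, let $r\geq3$ be an integer and let $u_0,b_0\in H^r$ be divergence free. Then \eqref{MHD} has a unique maximal \textit{strong} solution
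\[
(u,b)\in C([0,T^*);H^r)\cap L^2_{\rm loc}([0,T^*);H^{r+1}).
\]
If its $H^r$ norm is bounded on $[0,T^*)$, then $T^*=\infty$.
\end{prop}

\section{Global existence result}

This section is not used in the proof of Theorem \ref{thm:rec}. Put $z=(u,b)$, and let $Q$ be the symmetric bilinear map with
\[
Q(z,z)=(u\otimes u-b\otimes b,\ b\otimes u-u\otimes b).
\]
With $\mathcal Lz:=(\nu\Delta u,\eta\Delta b)$, and with $\Leray\dv$ acting on each of the two entries, \eqref{MHD} reads
\[
\partial_tz-\mathcal Lz=-\Leray\dv Q(z,z).
\]
We first show that $z$ stays close to the linear flow whenever the latter almost solves this equation. The argument is of a standard kind; compare \cite{PRST94,CG09} and, for MHD on the torus, \cite{PT26}.

\begin{prop}\label{prop:stab}
Given $\nu,\eta,K>0$ and an integer $r\geq3$, there are $c_0,C_0>0$ with the following property. Let $u_0,b_0\in H^r$ be divergence free and let $Z:=(e^{\nu t\Delta}u_0,e^{\eta t\Delta}b_0)$. Suppose that
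\[
\norm{Z}{L^2_tW^{r,\infty}}\leq K,\qquad \Leray\dv Q(Z,Z)=\Leray\dv F,\qquad \norm{F}{L^2_tH^r}\leq c_0 .
\]
Then the strong solution $z$ is global, and $\norm{z(t)-Z(t)}{H^r}\leq C_0\norm{F}{L^2_tH^r}$ for all $t\geq0$.
\end{prop}

\begin{proof}
The difference $w:=z-Z$ is divergence free, vanishes at $t=0$ and solves
\[
\partial_tw-\mathcal Lw=-\Leray\dv\big(F+2Q(Z,w)+Q(w,w)\big).
\]
Take the $H^r$ scalar product with $w$ and integrate the divergence by parts. We bound $Q(Z,w)$ by \eqref{leibniz}, and $Q(w,w)$ by \eqref{moser} and \eqref{sup}. With $\mu:=\min(\nu,\eta)$ and $C_1=C_1(r)$, this gives
\[
\frac12\frac{d}{dt}\norm{w}{H^r}^2+\mu\norm{\nabla w}{H^r}^2
\leq C_1\big(\norm{F}{H^r}+\norm{Z}{W^{r,\infty}}\norm{w}{H^r}\big)\norm{\nabla w}{H^r}
+C_1\norm{w}{H^r}\norm{\nabla w}{H^r}^2 .
\]
As long as $\norm{w}{H^r}\leq\mu/(2C_1)$, the last term is absorbed on the left, and Young's inequality yields
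\[
\frac{d}{dt}\norm{w}{H^r}^2\leq C_2\big(\norm{F}{H^r}^2+\norm{Z}{W^{r,\infty}}^2\norm{w}{H^r}^2\big),\qquad C_2:=2C_1^2/\mu .
\]
By Grönwall's inequality, $\norm{w}{H^r}\leq C_0\norm{F}{L^2_tH^r}$ with $C_0^2:=C_2e^{C_2K^2}$. For $c_0:=\mu/(4C_1C_0)$, this bound is at most half of the threshold $\mu/(2C_1)$. By continuity it therefore holds on all of $[0,T^*)$. Since $Z$ is bounded in $H^r$, so is $z$, and $T^*=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Suppose first that $N=1$. Write $Z=(U,B)$ and $D:=U-B=e^{\eta t\Delta}(u_0-b_0)$, so that $\norm{D(t)}{H^r}\leq\rho$. Then
\[
Q(Z,Z)=(D\otimes U+B\otimes D,\ B\otimes D-D\otimes B).
\]
Thus $\norm{Q(Z,Z)}{L^2_tH^r}\lesssim K\rho$ by \eqref{leibniz}, and Proposition \ref{prop:stab} applies with $F=Q(Z,Z)$ if $c$ is small.

For general $N$, we use the symmetry $\tilde z(t,x):=N^{-1}z(t/N^2,x/N)$ of \eqref{MHD}. Under this rescaling, any field $f$ satisfies
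\[
\|\partial^\alpha\tilde f(N^2t)\|_{L^2}=N^{\frac12-|\alpha|}\norm{\partial^\alpha f(t)}{L^2},\qquad
\|\partial^\alpha\tilde f\|_{L^2_tL^\infty}=N^{-|\alpha|}\norm{\partial^\alpha f}{L^2_tL^\infty}.
\]
So the rescaled data satisfy the hypotheses with $N=1$, with $N^{1/2}\rho$ in place of $\rho$, and with $K$ multiplied by a constant depending on $r$. Hence $\tilde z$ is global and $\|\tilde z-\tilde Z\|_{H^r}\lesssim N^{1/2}\rho$ at all times. Scaling back gives $\norm{\partial^\alpha(z-Z)}{L^2}\lesssim\rho N^{|\alpha|}$ for $|\alpha|\leq r$.
\end{proof}

\section{Magnetic reconnection for large data}

\subsection{Construction of the initial data}\label{sec:data}

For $t\geq0$ let $s:=1+t$, and set
\[
G:=s^{-3/2}e^{-|x|^2/(4s)},\qquad
\psi:=(\partial_3^2-\Delta'-1)G=\Big(\frac{x_3^2-|x'|^2}{4s^2}+\frac1{2s}-1\Big)G .
\]
Our field has poloidal potential $\psi$ and toroidal potential $G$:
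\begin{equation}\label{beta}
\beta:=\big(\partial_1\partial_3\psi+\partial_2G,\ \ \partial_2\partial_3\psi-\partial_1G,\ \ -\Delta'\psi\big).
\end{equation}
Clearly $\dv\beta=0$. Each component is a combination of derivatives of $G$ with constant coefficients, so $\beta(t,\cdot)$ is a Schwartz field and $\partial_t\beta=\Delta\beta$.

\begin{lem}\label{lem:zeros}
The field $\beta(t,\cdot)$ has no zeros if $0\leq t<1/2$. If $t>1/2$, its zeros are the two points $\big(0,0,\pm\sqrt{2s(2t-1)}\big)$, and both are hyperbolic.
\end{lem}

\begin{proof}
Since $\psi$ is a smooth function of $|x'|^2$ and $x_3$ at each time, there is a smooth function $\kappa$ such that
\begin{equation}\label{split}
\beta=\kappa\,x'+\frac{G}{2s}\,x^\perp+\beta_3e_3 .
\end{equation}
The three terms are orthogonal and $G>0$, so every zero lies on the axis, where $\beta=\beta_3e_3$. Write $\psi=qG$. On the axis we have $\partial_1q=\partial_2q=0$, $\Delta'q=-s^{-2}$ and $\Delta'G=-G/s$. Therefore
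\[
\beta_3(t,0,0,x_3)=\Big(\frac1{s^2}+\frac qs\Big)G=\frac{G}{4s^3}\big(x_3^2-2s(2t-1)\big),
\]
which gives the zeros. By \eqref{split}, the Jacobian matrix at a zero is block triangular, with eigenvalues
\[
\kappa\pm i\,\frac{G}{2s}\qquad\text{and}\qquad\lambda:=\partial_3\beta_3=\frac{x_3G}{2s^3}.
\]
For $t>1/2$ we have $x_3\neq0$, so $\lambda\neq0$. As the trace vanishes, $\kappa=-\lambda/2\neq0$ as well.
\end{proof}

\subsection{Proof of the reconnection}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
Define
\[
u(t,x)=b(t,x):=A\,\beta\Big(\frac tT,\frac{x}{\sqrt{\eta T}}\Big),\qquad p:=0,
\]
where $A>0$ is chosen so that $\norm{b(0,\cdot)}{\Bes}=M$. This field is divergence free and satisfies $\partial_tb=\eta\Delta b$, so it solves \eqref{MHD} by \eqref{aligned}. It is smooth and belongs to $C([0,\infty);H^k)$ for every $k$. By Proposition \ref{prop:local}, it is the unique strong solution with these data. Its zeros are given by Lemma \ref{lem:zeros}.

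Suppose that a homeomorphism $\Phi$ of $\R^3$ maps the lines of $b(0,\cdot)$ into those of $b(T,\cdot)$, and let $x_*$ be a zero of $b(T,\cdot)$. The only line of $b(T,\cdot)$ through $x_*$ is $\{x_*\}$. So $\Phi$ sends the entire line of $b(0,\cdot)$ through $\Phi^{-1}(x_*)$ to the point $x_*$. That line has more than one point, because $b(0,\cdot)$ never vanishes. This contradicts the injectivity of $\Phi$.
\end{proof}

\begin{remark}\label{rem:robust}
The example is stable. By \eqref{sup} and the energy identity for the heat equation,
\[
\norm{e^{\eta t\Delta}f}{L^2_tW^{3,\infty}}\lesssim\norm{\nabla e^{\eta t\Delta}f}{L^2_tH^4}\lesssim_\eta\norm{f}{H^4}.
\]
Hence Theorem \ref{thm:global}, with $r=3$ and $N=1$, applies to all divergence free data $(\bar u_0,\bar b_0)$ close enough to $(u_0,b_0)$ in $H^4$. The solution is global, and $\bar b(T)$ is close to $b(T)$ in $H^3\subset C^1$. By the implicit function theorem, the two hyperbolic zeros persist. So reconnection occurs whenever $\bar b_0$ has no zeros, for instance if $|\bar b_0-b_0|<|b_0|$ pointwise. This includes every small perturbation of the velocity alone.
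\end{remark}

\subsection{Different viscosity and resistivity}

For $\nu\neq\eta$ the cancellation \eqref{aligned} is lost. We now use a small multiple of $\beta$ to create the zeros, and a long, distant vortex to provide the size.

\begin{proof}[Proof of Theorem \ref{thm:nu}]
If $z$ solves \eqref{MHD} with coefficients $(\nu/\eta,1)$, then $\sqrt{\eta/T}\,z(t/T,x/\sqrt{\eta T})$ solves it with coefficients $(\nu,\eta)$, and the $\Bes$ norm of the data is multiplied by $\eta$. We may thus assume that $\eta=T=1$.

\medskip\noindent\textit{The data.}
For $0<\eps\leq1$ and $L>0$, let $\sigma:=1+\eps^2t\in[1,s]$ and
\[
V:=a\,x^\perp,\qquad a:=s^{-2}e^{-|x'|^2/(4s)}\cdot\sigma^{-1/2}e^{-\eps^2(x_3-L)^2/(4\sigma)} .
\]
The field $V$ is divergence free. It solves $\partial_tV=\Delta V$, because each nonzero component is a derivative of a heat kernel in $(x_1,x_2)$ times a heat kernel in $x_3$, up to a constant. Also $\norm{V(t)}{L^\infty}=\sqrt{2/e}\,s^{-3/2}\sigma^{-1/2}$. Uniformly in $\eps$ and $L$, we have
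\begin{equation}\label{bounds}
\norm{V(0)}{\Bes}\simeq1,\qquad
\norm{V(t)}{W^{3,\infty}}+\norm{\beta(t)}{W^{3,\infty}}\lesssim s^{-3/2},\qquad \norm{\beta(t)}{H^3}\lesssim1 .
\end{equation}
For small $\delta\in(0,1)$, take
\[
u_0=b_0:=MV(0)+\delta\beta(0),
\]
so that $\norm{b_0}{\Bes}\simeq M$. Off the axis, \eqref{split} gives $b_0\cdot x^\perp=(Ma+\delta G/2)|x'|^2>0$. On the axis, $b_0=\delta\beta(0)\neq0$. Hence $b_0$ has no zeros.

\medskip\noindent\textit{The error of the linear flow.}
From now on, implicit constants may depend on $\nu$ and $M$, but not on $\delta,\eps,L$. The linear flow is
\[
Z=MZ_1+\delta Z_2,\qquad Z_1:=(V(\nu t),V(t)),\qquad Z_2:=(\beta(\nu t),\beta(t)).
\]
By \eqref{bounds} and \eqref{leibniz}, we have $\norm{Z}{L^2_tW^{3,\infty}}\lesssim1$ and $\norm{Q(Z_2,Z_2)}{L^2_tH^3}\lesssim1$.

The second entry of $Q(Z_1,Z_1)$ vanishes, since $V(\nu t)$ and $V(t)$ are parallel. For the first entry we compute
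\[
(V\cdot\nabla)V=-a^2x'=\nabla(sa^2)+g,\qquad g:=-\partial_3(sa^2)\,e_3 .
\]
Let $H$ be the matrix field $H_{ij}:=\partial_j\Delta^{-1}g_i$, so that $\dv H=g$. Since $\Leray$ annihilates gradients,
\[
\Leray\dv Q(Z_1,Z_1)=\Leray\dv F_1,\qquad F_1:=\big(H(\nu t)-H(t),\,0\big).
\]
Now $sa^2=s^{-3}e^{-|x'|^2/(2s)}\cdot\sigma^{-1}e^{-\eps^2(x_3-L)^2/(2\sigma)}$, and $g$ carries one derivative in $x_3$. Scaling each variable gives
\[
\norm{\partial^\alpha g(t)}{L^m}\lesssim s^{-3+1/m}\eps^{1-1/m}\leq s^{-2}\eps^{1/6}\qquad\big(|\alpha|\leq2,\ m\in\{6/5,\,2\}\big).
\]
The dual of the embedding $\dot H^1\subset L^6$ gives $\norm{H}{H^3}\lesssim\norm{g}{L^{6/5}}+\norm{g}{H^2}$. Hence $\norm{F_1}{L^2_tH^3}\lesssim\eps^{1/6}$.

Finally, for fixed $\eps$, the field $V$ and its derivatives tend to zero locally uniformly as $L\to\infty$. By \eqref{bounds} and dominated convergence, $\norm{Q(Z_1,Z_2)}{L^2_tH^3}\to0$.

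\medskip\noindent\textit{Choice of the parameters.}
Let $\Omega:=\{|x|\leq3\}$. Given $\delta$, take $\eps:=\delta^{12}$, and then $L$ so large that
\[
\norm{Q(Z_1,Z_2)}{L^2_tH^3}\leq\delta,\qquad \norm{V(1)}{C^1(\Omega)}\leq\delta^2 .
\]
Then $F:=M^2F_1+2M\delta\,Q(Z_1,Z_2)+\delta^2Q(Z_2,Z_2)$ satisfies
\[
\Leray\dv Q(Z,Z)=\Leray\dv F,\qquad \norm{F}{L^2_tH^3}\lesssim\delta^2 .
\]
For small $\delta$, Proposition \ref{prop:stab} gives a global solution with $\norm{b(1)-MV(1)-\delta\beta(1)}{H^3}\lesssim\delta^2$. Since $H^3\subset C^1$,
\[
\norm{\delta^{-1}b(1)-\beta(1)}{C^1(\Omega)}\lesssim\delta .
\]
By Lemma \ref{lem:zeros}, $\beta(1)$ has hyperbolic zeros at $(0,0,\pm2)$. For small $\delta$, the implicit function theorem gives a hyperbolic zero of $b(1)$ near each of them. Reconnection follows as in the proof of Theorem \ref{thm:rec}.
\end{proof}

\end{document}
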